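\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand\R{\mathbb R}
\newcommand\eps{\varepsilon}
\newcommand\HH{\mathcal H}
\newcommand\MM{\mathcal M}
\newcommand\dist{\operatorname{dist}}
\newcommand\tn[1]{|\kern-1pt|\kern-1pt|#1|\kern-1pt|\kern-1pt|}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Polylogarithmic cost for Naghdi shells]
{A finite element method of polylogarithmic cost for the Naghdi shell model in all asymptotic regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that one linear, conforming finite element method is accurate for bending dominated, membrane/shear dominated, and intermediate shells, at a cost that is polylogarithmic in the thickness $\eps$. On geometrically graded meshes, the displacement method reaches the relative energy error $\delta$ with $O(\log^4(1/(\eps\delta)))$ unknowns. Nothing is assumed about the regularity of the solution. The result holds for analytic middle surfaces and piecewise analytic loads, with clamped, simply supported, and free edges. It covers elliptic shells over arbitrary curvilinear polygons, hyperbolic shells bounded by asymptotic lines, developable panels, and shells of revolution whose curvature may change sign. The main step is a weighted analytic regularity theorem in which the radius of analyticity is independent of the thickness. We also show that the logarithmic growth of the polynomial degree is necessary.
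\end{abstract}
\maketitle

\section{Introduction}

A thin shell may carry its load by bending, by membrane and shear stresses, or by a mixture of the two. A basic problem in shell computation is to find one finite element method that is provably accurate and efficient in all three regimes \cite{CB,Zhang}. There are two obstacles. The first is locking. The second is that the solution is not uniformly smooth. As the thickness $\eps$ tends to zero, it develops boundary and internal layers of several widths, and in the intermediate regime these layers can hold most of the energy. An elliptic shell with both a clamped and a free edge even develops oscillations whose frequency grows without bound \cite{SMB}. An error estimate in terms of Sobolev norms of the solution leaves the second obstacle untouched.

In this paper we overcome both obstacles for the classical families of shells with analytic data. We use the unmodified displacement method for the Naghdi model, with polynomials of degree $p$ on meshes that have $p$ geometric layers. Let $U$ be the solution of the shell model, $U_p$ the finite element solution, and $\|\cdot\|_\eps$ the energy norm. Our main result, Theorem~\ref{main}, is the estimate
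\begin{equation*}
\frac{\|U-U_p\|_\eps}{\|U\|_\eps}\le C\eps^{-1}e^{-cp},
\end{equation*}
in which $C$ and $c>0$ are independent of $\eps$ and $p$. The number of unknowns is $O(p^4)$, so a relative error $\delta$ costs
\begin{equation*}
O\Bigl(\log^4\frac1{\eps\delta}\Bigr)
\end{equation*}
unknowns. The method has no stabilization parameter, and neither the regime nor the widths of the layers need be known. Some growth of the cost with $1/\eps$ is unavoidable for every intermediate shell. In Theorem~\ref{lower} we give a shell for which $p$ must grow like $\log(1/\eps)$, and for which quasi-uniform meshes need a power of $1/\eps$ unknowns.

The estimate is proved for four classes of shells. These are elliptic shells over arbitrary curvilinear polygons, hyperbolic shells whose edges are asymptotic lines, developable panels, and shells of revolution. In the first three classes, the edges may be clamped, simply supported, or free in any combination, with reentrant corners and discontinuous loads. We do not treat all shells. Apart from shells of revolution, the theorem excludes surfaces that change type and hyperbolic shells with edges transversal to the asymptotic lines. We also do not claim that the exponent $4$ is optimal.

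Locking in the bending dominated regime was treated by mixed and stabilized methods in \cite{AB,BS,CS,Suri}. Zhang \cite{Zhang} proposed two methods and a procedure for choosing between them. For general geometries, his estimates require a mesh condition of the form $h^2\lesssim\eps$, and they presuppose that the mesh resolves the layers. For a more recent element, supported by numerical evidence, see \cite{NS}. High order displacement methods were advocated for shells by Pitk\"aranta and his coauthors \cite{Pit,HLP}. The closest result known to us is that of Gerdes, Matache, and Schwab \cite{GMS}, who obtained exponential convergence for a cylindrical shell problem. The layers of shells have been studied by Fourier and asymptotic analysis \cite{PMS,SMB}. For scalar reaction--diffusion equations, robust exponential convergence on geometric meshes is known \cite{Melenk,BMS}. A degree logarithmic in the large parameter also occurs in the theory of the Helmholtz equation \cite{MS}.

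Our proof uses no asymptotic expansion. Exponential convergence absorbs any fixed power of $1/\eps$, so we only need the \emph{radius} of analyticity of $U$ to be independent of $\eps$. We obtain this by deforming the coordinates with a complex parameter. That device is well known in spectral theory and for parabolic equations \cite{AC,Angenent,EPS}. By itself it is not uniform for shells, because a deformation destroys inextensional displacements and thus perturbs the bending energy by a relative amount of order $\eps^{-2}$. Two additions repair this. We correct the deformation by an operator that preserves inextensional displacements. We also observe that, wherever the deformation is the identity, the true boundary condition can be replaced by any convenient one. The second observation removes the need to analyze corners, changes of boundary condition, or ill-posed membrane problems.

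The paper is organized as follows. Section~\ref{SHELL} describes the shell model and the four classes of shells, and Section~\ref{FEM} defines the finite element model. Section~\ref{DEF} contains the deformation principle. It is applied to elliptic, hyperbolic, and parabolic shells in Section~\ref{EHP}, and adapted to shells of revolution in Section~\ref{REV}. The regularity theorem and the error estimate are proved in Section~\ref{ERR}. Section~\ref{COST} discusses the cost and proves the lower bound.
Greek indices take the values $1,2$, and an index repeated as a subscript and a superscript is summed. The norm of $H^k$ is $\|\cdot\|_k$. The positive constants $C$ and $c$ may depend on the surface, the patches, the material, the boundary conditions, and the load, but not on $\eps$, $p$, or the order of a derivative. We write $X\lesssim Y$ for $X\le CY$, and $X\simeq Y$ if also $Y\lesssim X$.

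\section{The shell model and its asymptotic behavior}\label{SHELL}

\subsection{The Naghdi shell model}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, and let $\Phi$ be a real analytic immersion of a neighborhood of $\overline\Omega$ into $\R^3$. The shell has middle surface $\Phi(\Omega)$ and thickness $2\eps$, with $0<\eps\le1$. We denote the metric by $a_{\alpha\beta}$, its determinant by $a$, the curvature tensor by $b_{\alpha\beta}$ or $b^\lambda_\alpha$, and the Christoffel symbols by $\Gamma^\lambda_{\alpha\beta}$. A field $V=(\theta,u,w)$ consists of the covariant components of the rotation and the tangential displacement, and the transverse displacement. With $u_{\alpha|\beta}=\partial_\beta u_\alpha-\Gamma^\lambda_{\alpha\beta}u_\lambda$, its bending strain is
\begin{equation*}
\rho_{\alpha\beta}(V)=\tfrac12(\theta_{\alpha|\beta}+\theta_{\beta|\alpha})-\tfrac12(b^\lambda_\alpha u_{\lambda|\beta}+b^\lambda_\beta u_{\lambda|\alpha})+b^\lambda_\alpha b_{\lambda\beta}w.
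\end{equation*}
Its membrane and shear strains are
\begin{equation*}
\gamma(V)=\gamma(u,w)=e(u)-\Gamma u-bw,\qquad \tau(V)=\nabla w+\hat bu+\theta,
\end{equation*}
where $e_{\alpha\beta}(u)=\frac12(\partial_\alpha u_\beta+\partial_\beta u_\alpha)$, $(\Gamma u)_{\alpha\beta}=\Gamma^\lambda_{\alpha\beta}u_\lambda$, and $(\hat bu)_\alpha=b_\alpha^\lambda u_\lambda$. We put $BV=(\gamma(V),\tau(V))$.

The space $H$ consists of the fields in $H^1(\Omega)^5$ that vanish on the clamped part of $\partial\Omega$ and satisfy $u=0$, $w=0$ on the simply supported part. The rest of the boundary is free. The model seeks $U\in H$ such that
\begin{equation}\label{model}
A(U,V)=\langle f,V\rangle:=\int_\Omega f_\Omega\cdot V+\int_{\partial\Omega}f_\partial\cdot V\quad\forall\ V\in H,
\end{equation}
where
\begin{multline*}
A(U,V)=\int_\Omega\Bigl[\frac{\eps^2}3a^{\alpha\beta\lambda\delta}\rho_{\lambda\delta}(U)\rho_{\alpha\beta}(V)\\
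+a^{\alpha\beta\lambda\delta}\gamma_{\lambda\delta}(U)\gamma_{\alpha\beta}(V)+\kappa\mu a^{\alpha\beta}\tau_\alpha(U)\tau_\beta(V)\Bigr]\sqrt a\,dx.
\end{multline*}
Here $a^{\alpha\beta\lambda\delta}$ is the elastic tensor, which is analytic and positive definite, and $\kappa\mu>0$ is a constant \cite{CB,Ciarlet}. The load $f$ is a nonzero functional on $H$, independent of $\eps$. Relative errors do not change if $f$ is multiplied by a function of $\eps$.

We use the Korn inequality and the rigid displacement lemma for the Naghdi model \cite{BCM} in the following form. If $\omega\subset\Omega$ is a Lipschitz domain and $\Sigma\subset\partial\omega$ contains an arc, then
\begin{equation}\label{korn}
\|V\|_{1,\omega}\lesssim\|\rho(V)\|_{0,\omega}+\|BV\|_{0,\omega}+\|V\|_{0,\Sigma}\quad\forall\ V\in H^1(\omega)^5.
\end{equation}
We assume that $H$ contains no nonzero rigid motion, as is the case when some edge is clamped. The energy norm $\|V\|_\eps=A(V,V)^{1/2}$ then satisfies $\|V\|_\eps\simeq\eps\|V\|_1+\|BV\|_0$ on $H$. Since $\|U\|_\eps=\sup_V\langle f,V\rangle/\|V\|_\eps$, we have
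\begin{equation}\label{apriori}
\|U\|_\eps\gtrsim1,\qquad\|U\|_1\lesssim\eps^{-2}.
\end{equation}

\subsection{The asymptotic regimes}
The shell is bending dominated if $f$ does not vanish on $\ker B$. It is membrane/shear dominated if $|\langle f,V\rangle|\lesssim\|BV\|_0$ on $H$. Otherwise it is intermediate, and then $\|U\|_\eps\to\infty$ as $\eps\to0$; see \cite{CB,Zhang}.

For an intermediate shell, no fixed finite dimensional space $X\subset H$ is accurate for all $\eps$. Indeed, $f$ vanishes on $X\cap\ker B$, so $|\langle f,V\rangle|\le C_X\|BV\|_0$ on $X$. The energy of the Galerkin solution therefore stays bounded, and its relative error tends to $1$. The question is how fast the space has to grow.

\subsection{Four classes of shells}\label{classes}
Let $Q=(0,1)^2$. We assume that $\Omega$ is divided into finitely many patches $K=F_K(Q)$, where $F_K$ is an analytic diffeomorphism of a neighborhood of $\overline Q$. Two closed patches meet, if at all, in a common vertex or a common side. On a common side, the two parameterizations agree up to orientation. Each side on $\partial\Omega$ carries one of the three boundary conditions. The density $f_\Omega$ is analytic on each closed patch, and $f_\partial$ is analytic on each closed boundary side. Both may jump from one patch to the next.

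We further assume that the shell belongs to one of the following classes.
\begin{itemize}
\item[(E)] \emph{Elliptic shells.} We have $\det(b_{\alpha\beta})>0$ on $\overline\Omega$.
\item[(H)] \emph{Hyperbolic shells.} We have $b_{11}=b_{22}=0$ and $b_{12}\ne0$ on $\overline\Omega$. The patches are cells of a rectangular grid, with affine $F_K$.
\item[(P)] \emph{Parabolic shells.} We have $b_{12}=b_{22}=0$ and $b_{11}\ne0$ on $\overline\Omega$. The patches are as in (H).
\item[(R)] \emph{Shells of revolution.} The coordinate $x_2$ is periodic, $\Omega=(0,1)\times\R/2\pi\mathbb Z$, and
\[\Phi=(R(x_1)\cos x_2,\ R(x_1)\sin x_2,\ Z(x_1)),\qquad R>0\text{ on }[0,1].\]
The patches are as in (H), and the grid circles $x_1=\mathrm{const}$ include the isolated zeros of $b_{11}$ and $b_{22}$ as functions of $x_1$. Each boundary circle carries one boundary condition. The load is analytic on each boundary circle and on each closed ring between consecutive grid circles.
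\end{itemize}
In (H) the coordinate lines are the asymptotic lines, as for the roof $\Phi=(x_1,x_2,x_1x_2)$. In (P) the lines $x_1=\mathrm{const}$ are the rulings. A developable panel without flat points, bounded by two rulings and two disjoint analytic curves transversal to the rulings, has such a parameterization. Class (R) includes hyperboloids, and toroidal segments that contain the crown circle.

All three regimes occur. A totally clamped elliptic shell is membrane/shear dominated. A cylindrical panel clamped along one ruling is bending dominated under a uniform pressure. An intermediate shell is given in Theorem~\ref{lower}.

\section{The finite element model}\label{FEM}
For $l\ge1$, let $\mathcal G_l$ be the partition of $[0,1]$ with nodes
\begin{equation*}
0,\ 2^{-l},\ 2^{-l+1},\ \dots,\ \tfrac12,\ \dots,\ 1-2^{-l+1},\ 1-2^{-l},\ 1.
\end{equation*}
Let $S_p$ be the space of continuous piecewise polynomials of degree $p$ on $\mathcal G_p$. Its dimension is $2p^2+1$. The finite element space is
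\begin{equation*}
H_p=\{V\in H;\ V\circ F_K\in(S_p\otimes S_p)^5\text{ for every patch }K\}.
\end{equation*}
Thus the mesh is graded toward all patch sides, and $\dim H_p\lesssim p^4$. The finite element model seeks $U_p\in H_p$ such that
\begin{equation}\label{fem}
A(U_p,V)=\langle f,V\rangle\quad\forall\ V\in H_p.
\end{equation}
This is a symmetric positive definite system, and $U_p$ is the best approximation to $U$ in the energy norm.

\section{A deformation principle for the Naghdi shell}\label{DEF}
The model is invariant under analytic changes of coordinates, so we may work in the coordinates of a patch. We describe the construction for the direction $x_1$. The direction $x_2$ is obtained by exchanging the indices.

A \emph{window} consists of a Lipschitz domain $\omega\subset\Omega$ and a real function $\zeta$ with the following properties.
\begin{enumerate}
\item We have $\partial\omega=\Sigma_0\cup\Sigma_1$, where $\Sigma_0$ is closed. The set $\Sigma_1$ consists of at most two open segments parallel to the $x_1$ axis, each contained in one patch side on $\partial\Omega$.
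\item Every patch side that meets $\omega$ is parallel to the $x_1$ axis.
\item The function $\zeta$ is Lipschitz on $\overline\omega$, smooth in $\omega$, and zero on $\Sigma_0$. Either $\zeta$ is a polynomial, or $\Sigma_1=\emptyset$ and $|\nabla^2\zeta|\lesssim1/\dist(\cdot,\partial\omega)$.
\end{enumerate}
The set $\Sigma_0$ may contain parts of $\partial\Omega$ with any boundary conditions. Only finitely many windows will be used, so constants may depend on the window. In this section norms are taken over $\omega$, fields are complex valued, and forms are bilinear. Let $\HH_1$ be the space of fields in $H^1(\omega)^5$ that satisfy the essential boundary conditions on $\Sigma_1$. Let $\HH_0$ be the subspace of those that vanish on $\Sigma_0$. We put
\begin{equation*}
\tn V=\eps\|V\|_1+\|BV\|_0.
\end{equation*}

For small real $t$, the map
\begin{equation*}
\psi_t(x)=(x_1+t\zeta(x),\,x_2)
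\end{equation*}
is a bi-Lipschitz map of $\overline\omega$ onto itself. It fixes $\Sigma_0$ pointwise, and it preserves each segment of $\Sigma_1$ and each set $\omega\cap K$. Let $A_0$ be the form $A$ integrated over $\omega$ only, and let $f_0$ be the part of the load that acts on $\omega\cup\Sigma_1$. Composing each of the five components with $\psi_t^{-1}$, we define
\begin{equation*}
A_t(V,V')=A_0(V\circ\psi_t^{-1},V'\circ\psi_t^{-1}),\qquad f_t(V)=f_0(V\circ\psi_t^{-1}).
\end{equation*}
After a change of variables, the coefficients of $A_t$ and $f_t$ are built from analytic functions of $\psi_t(x)$ and rational functions of $t\nabla\zeta$. Hence both extend holomorphically to a complex disc $|t|<t_0$, and are bounded there on $H^1(\omega)^5$. The radius and the bounds are independent of $\eps$. We reduce $t_0$ below when necessary.

Let $t$ be real and $V\in\HH_1$. Then $V\circ\psi_t^{-1}-V$ belongs to $\HH_0$, so its extension by zero is a test function in \eqref{model}. This gives $A_t(U\circ\psi_t,V)-A_0(U,V)=f_t(V)-f_0(V)$. Therefore
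\begin{equation*}
X_t=U\circ\psi_t-U\in\HH_0
\end{equation*}
satisfies
\begin{equation}\label{Xt}
A_t(X_t,V)=\ell_t(V):=f_t(V)-f_0(V)+A_0(U,V)-A_t(U,V)\quad\forall\ V\in\HH_1.
\end{equation}
The functional $\ell_t$ is holomorphic in $t$, and $|\ell_t(V)|\lesssim\eps^{-2}\|V\|_1$ by \eqref{apriori}. Note that $X_t$ vanishes on $\Sigma_0$ while the test functions need not. We may thus regard $\Sigma_0$ as either clamped or free.

A superscript $t$ will mark the coefficients and strain operators of the parameterization $\Phi\circ\psi_t$, continued holomorphically in $t$. Let
\begin{equation*}
J_tV=\bigl((\nabla\psi_t)^T\theta,\ (\nabla\psi_t)^Tu,\ w\bigr).
\end{equation*}
This is a holomorphic family of automorphisms of $\HH_0$, by Hardy's inequality if $\zeta$ is not a polynomial. If $\zeta$ is a polynomial, it also acts in this way on $\HH_1$. Since the strains are tensors, $B^tJ_tV$ is the tensorial pullback of $B(V\circ\psi_t^{-1})$. The resulting formula for the membrane and shear parts of $A_t$ persists for complex $t$, and gives
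\begin{equation}\label{Atbound}
|A_t(V,V')|\lesssim\eps^2\|V\|_1\|V'\|_1+\|B^tJ_tV\|_0\|B^tJ_tV'\|_0.
\end{equation}

Let $\HH=\HH_0$, or let $\HH=\HH_1$ with $\zeta$ a polynomial. A \emph{transport} is a holomorphic family $D_t$, $|t|<t_0$, of bounded operators on $\HH$ such that $D_0=I$ and
\begin{equation}\label{transport}
\eps\|D_tV\|_1+\|B^tD_tV\|_0\lesssim\tn V\quad\forall\ V\in\HH.
\end{equation}
The operators may depend on $\eps$, but $t_0$ and the constant may not.

\begin{lem}\label{deform}
If a window admits a transport, then for every patch $K$ and every $k\ge0$,
\begin{equation}\label{window-est}
\|\zeta^k\partial_1^kU\|_{1,\omega\cap K}\le C^{k+1}k!\,\eps^{-4}.
\end{equation}
\end{lem}
\begin{proof}
Put $L_t=J_t^{-1}D_t$, and define on $\HH$ the form
\begin{equation*}
E_t(V,V')=A_t(L_tV,L_tV')+\eps^2\int_{\Sigma_0}L_tV\cdot L_tV'.
\end{equation*}
By \eqref{Atbound} and \eqref{transport}, we have $|E_t(V,V')|\lesssim\tn V\,\tn{V'}$. Cauchy's estimate then gives $|(E_t-E_0)(V,V')|\lesssim|t|\,\tn V\,\tn{V'}$ for $|t|<t_0/2$. By \eqref{korn}, $E_0(V,\overline V)\gtrsim\tn V^2$. Hence there is a $t_1>0$, independent of $\eps$, such that
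\begin{equation}\label{coercive}
\operatorname{Re}E_t(V,\overline V)\gtrsim\tn V^2\quad\text{for }|t|<t_1.
\end{equation}
The left side is at most $C\|L_tV\|_1\,\eps^{-1}\tn V$, so $\|V\|_1\lesssim\eps^{-2}\|L_tV\|_1$ uniformly in $t$. Since $L_0=I$, the method of continuity shows that $L_t$ is an automorphism of $\HH$ for $|t|<t_1$.

By \eqref{coercive}, there is a unique $Y_t\in\HH$, holomorphic in $t$, such that
\begin{equation*}
E_t(Y_t,V)=\ell_t(L_tV)\quad\forall\ V\in\HH.
\end{equation*}
The right side is bounded by $C\eps^{-3}\tn V$. Thus $\tn{Y_t}\lesssim\eps^{-3}$ and $\|L_tY_t\|_1\lesssim\eps^{-4}$. For real $t$, the field $L_t^{-1}X_t$ solves the same equation, by \eqref{Xt} and because $X_t=0$ on $\Sigma_0$. Therefore $U\circ\psi_t=U+L_tY_t$ extends holomorphically to $|t|<t_1$, with $H^1$ norm $O(\eps^{-4})$. Inside a patch $U$ is smooth by elliptic regularity, so the $k$th derivative of $U\circ\psi_t$ at $t=0$ is $\zeta^k\partial_1^kU$. Cauchy's estimate gives \eqref{window-est}.
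\end{proof}

When $\Sigma_1$ is free, we shall regard all of $\partial\omega$ as free. The next lemma reduces the construction of a transport in this case to a question about the membrane strain alone. Let $\MM=H^3(\omega)^2\times H^2(\omega)$.

\begin{lem}\label{free}
Let $\omega$ be a rectangle, $\zeta$ a polynomial, and $\Sigma_1$ free. Suppose that there is a holomorphic family $T_t$ of bounded operators on $\MM$, independent of $\eps$, such that $T_0=I$ and
\begin{equation*}
\|\gamma^t(T_t(u,w))\|_0\lesssim\|\gamma(u,w)\|_0\quad\forall\ (u,w)\in\MM.
\end{equation*}
Then the window admits a transport on $\HH_1=H^1(\omega)^5$.
\end{lem}
\begin{proof}
We first construct a linear map $V\mapsto(u^*,w^*)\in\MM$ such that
\begin{equation}\label{split}
\|(u^*,w^*)\|_\MM\lesssim\|V\|_1,\qquad\|u-u^*\|_1+\|w-w^*\|_1\lesssim\|BV\|_0.
\end{equation}
The regularized Poincar\'e operator $\Pi$ of \cite[Section 3]{CM} is bounded from $H^s(\omega)^2$ to $H^{s+1}(\omega)$ for every real $s$, and $g-\Pi\nabla g$ is a constant for every scalar $g$. For a symmetric tensor $g$, let $\varphi$ be the result of applying $\Pi$ to the vector with components $\partial_1g_{2\alpha}-\partial_2g_{1\alpha}$, and put
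\begin{equation*}
\Pi^eg=\bigl(\Pi(g_{11},g_{12}-\varphi),\ \Pi(g_{12}+\varphi,g_{22})\bigr).
\end{equation*}
Then $\Pi^e$ is bounded from $H^s$ to $H^{s+1}$. If $g=e(u)$, then $\varphi$ differs from $\frac12(\partial_1u_2-\partial_2u_1)$ by a constant. Hence $u^0=u-\Pi^ee(u)$ is affine. With $\gamma=\gamma(V)$ and $\tau=\tau(V)$, we have
\begin{align*}
w^*&:=w-\Pi\tau=\text{constant}-\Pi(\theta+\hat bu)\in H^2,\\
u'&:=u-\Pi^e\gamma=u^0+\Pi^e(\Gamma u+bw)\in H^2,\\
u^*&:=u^0+\Pi^e(\Gamma u'+bw^*)\in H^3,
\end{align*}
with norms bounded by $C\|V\|_1$. Since $u-u^*=\Pi^e(\gamma+\Gamma\Pi^e\gamma+b\,\Pi\tau)$, we obtain \eqref{split}.

Now let $(\tilde u,\tilde w)=(T_t-I)(u^*,w^*)$, and define
\begin{equation*}
D_tV=\bigl(\theta-\nabla\tilde w+\hat bu-\hat b^t(u+\tilde u),\ u+\tilde u,\ w+\tilde w\bigr).
\end{equation*}
Then $D_0=I$, $\|D_tV\|_1\lesssim\|V\|_1$, and $\tau^t(D_tV)=\tau(V)$. Moreover,
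\begin{equation*}
\gamma^t(D_tV)=\gamma^t(T_t(u^*,w^*))+\gamma^t(u-u^*,w-w^*).
\end{equation*}
By \eqref{split} we have $\|\gamma(u^*,w^*)\|_0\lesssim\|BV\|_0$. So both terms on the right are bounded by $C\|BV\|_0$.
\end{proof}

\section{Analysis of elliptic, hyperbolic, and parabolic shells}\label{EHP}
Let $d(s)=\min(s,1-s)$. In this section we prove the following lemma.

\begin{lem}\label{cover}
Let the shell be of class \textup{(E)}, \textup{(H)}, or \textup{(P)}. For each patch $K$ and each direction $x_\alpha$, there are finitely many windows in that direction with the following properties. Each admits a transport. In the coordinates of $K$, each intersects $Q$ in a rectangle, and every $x\in Q$ lies in one of them with $\zeta(x)\gtrsim d(x_\alpha)$.
\end{lem}

We write $O(u)$ for a term bounded pointwise by $C|u|$, uniformly for $|t|<t_0$.

\subsection{Elliptic shells}
We work in the coordinates of $K$, and by symmetry consider only the direction $x_1$. We first show that the following statements hold if the diameter $r$ of $\omega$ is small enough. The first is a local form of the classical inequality for elliptic membranes \cite{Ciarlet}.
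\begin{itemize}
\item[(a)] $\|u\|_1+\|w\|_0\lesssim\|\gamma(u,w)\|_0$ for $u\in H^1_0(\omega)^2$ and $w\in L^2(\omega)$.
\item[(b)] If $\omega$ is a square, then $\gamma:\MM\to H^2(\omega)^3$ has a bounded right inverse $G$.
\end{itemize}
Let $\mathring b$ be the value of $b$ at a point of $\omega$, and let $\mathring\gamma(u,w)=e(u)-\mathring bw$. All constants for $\mathring\gamma$ below are uniform in the choice of this point.

For (a), extend $u$ and $w$ by zero and take Fourier transforms. Contracting the symbol of $\mathring\gamma$ with $\xi^\perp\otimes\xi^\perp$ eliminates $u$. Since $\mathring b$ is definite, we get $\|w\|_0\lesssim\|\mathring\gamma(u,w)\|_0$. Korn's inequality then bounds $\|\nabla u\|_0$. By the Friedrichs inequality, $\|(\gamma-\mathring\gamma)(u,w)\|_0\lesssim r(\|\nabla u\|_0+\|w\|_0)$, and this is absorbed for small $r$.

For (b), scale $\omega$ to the unit square and divide $u$ by the side length. Then $\gamma$ differs from $\mathring\gamma$ by $O(r)$ in the operator norm from $\MM$ to $H^2$. So it suffices to find a right inverse of $\mathring\gamma$. For a symmetric tensor $g$, let $\mathcal Cg=\partial_2^2g_{11}-2\partial_1\partial_2g_{12}+\partial_1^2g_{22}$. The operator $w\mapsto\mathcal C(\mathring bw)$ is elliptic. Given $g\in H^2$, extend $\mathcal Cg$ by zero to a disc and solve the Dirichlet problem for $\mathcal C(\mathring bw)=-\mathcal Cg$ there. This gives $w\in H^2$. By the Saint-Venant theorem, $g+\mathring bw=e(u)$ for some $u$. The second derivatives of $u$ are combinations of first derivatives of $e(u)$, so $u\in H^3$. This proves (b).

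Now fix a small $r$ such that $1/r$ is an integer, and consider the squares
\begin{equation*}
(y_1,y_1+r)\times(y_2,y_2+r)\subset Q,\qquad y_1,y_2\in\tfrac r2\mathbb Z.
\end{equation*}
Let $\chi(x_1)=(x_1-y_1)(y_1+r-x_1)$. To each square we assign a window.
\begin{enumerate}
\item If $0<y_2<1-r$, then $\omega$ is the square, $\Sigma_1=\emptyset$, and $\zeta=\chi\,(x_2-y_2)(y_2+r-x_2)$.
\item If $y_2=0$ and the lower side of $K$ lies on $\partial\Omega$, then $\omega$ is the square, $\Sigma_1$ is its lower side, and $\zeta=\chi\,(r-x_2)$.
\item If $y_2=0$ and the lower side of $K$ is interior, then $\Sigma_1=\emptyset$ and
\begin{equation*}
\omega=\{y_1<x_1<y_1+r,\ -\sigma\chi<x_2<r\},\qquad
\zeta=\chi\,(r-x_2)\frac{x_2+\sigma\chi}{x_2+2\sigma\chi}.
\end{equation*}
Here $\sigma>0$ is so small that the part of $\omega$ below $x_2=0$ lies in the neighboring patch.
\end{enumerate}
The case $y_2=1-r$ is symmetric to the last two. In case (3), the function $\zeta/(r-x_2)$ is homogeneous of degree one in $(\chi,x_2)$. It is smooth on the cone $\chi\ge0$, $x_2\ge-\sigma\chi$ away from the vertex. Hence $\zeta$ is Lipschitz, and $|\nabla^2\zeta|\lesssim(\chi+|x_2|)^{-1}\lesssim1/\dist(\cdot,\partial\omega)$. The squares overlap by half, so every $x\in Q$ lies in a window with $\zeta(x)\gtrsim d(x_1)$.

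Suppose that $\Sigma_1$ is empty, clamped, or simply supported. We take $\HH=\HH_0$ and $D_t=I$. For $V\in\HH_0$ we have $u\in H^1_0(\omega)^2$. Since $|\Gamma^t|\lesssim1+|\nabla^2\zeta|$, Hardy's inequality and (a) give
\begin{equation*}
\|(B^t-B)V\|_0\lesssim\|u\|_1+\|w\|_0\lesssim\|\gamma(V)\|_0.
\end{equation*}
So $D_t$ is a transport.

Suppose that $\Sigma_1$ is free. By (b), $\gamma^tG$ is invertible on $H^2(\omega)^3$ for small $|t|$. The operator
\begin{equation*}
T_t=I-G(\gamma^tG)^{-1}(\gamma^t-\gamma)
\end{equation*}
satisfies $\gamma^tT_t=\gamma$, and Lemma~\ref{free} applies. This proves Lemma~\ref{cover} for class (E).

\subsection{Hyperbolic shells}
A \emph{column} is a maximal rectangle $\omega=(y_1,z_1)\times(y_2,z_2)\subset\Omega$ in which $y_1$ and $z_1$ are consecutive grid values. It is a window in the direction $x_1$, with
\begin{equation*}
\zeta=(x_1-y_1)(z_1-x_1).
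\end{equation*}
The set $\Sigma_0$ consists of the vertical sides, and $\Sigma_1$ consists of the lower and upper ends. A \emph{row} is the corresponding window in the direction $x_2$. Every patch lies in one column and one row, so it remains only to find transports. For columns and rows $\nabla\psi_t$ is diagonal, so $b^t$ has the same zero entries as $b$.

In class (H), by symmetry, we need only consider columns. The diagonal entries of $\gamma^t$ do not involve $w$. As usual for hyperbolic surfaces \cite{SMB}, they define a Goursat problem:
\begin{equation}\label{goursat}
\begin{aligned}
\partial_1u_1-(\Gamma^tu)_{11}&=g_1,&\quad u_1&=0\ \text{ on }x_1=y_1,\\
\partial_2u_2-(\Gamma^tu)_{22}&=g_2,&\quad u_2&=0\ \text{ on }x_2=y_2.
\end{aligned}
\end{equation}
For $k=0$ and $k=3$, this problem has a unique solution, holomorphic in $t$, with $\|u\|_k\lesssim\|g\|_k$. To see this, write it as a fixed point equation using the operator
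\[(g_1,g_2)\mapsto\Bigl(\int_{y_1}^{x_1}g_1,\ \int_{y_2}^{x_2}g_2\Bigr).\]
For $s\ge1$, equip $H^k$ with the norm $\sum_{|j|\le k}s^{-|j|}\|e^{-s(x_1+x_2)}\partial^ju\|_0$. The integral operator then has norm $O(1/s)$, while multiplication by $\Gamma^t$ is bounded uniformly in $s$. For large $s$ we have a contraction.

Suppose that at least one end of the column is not free. After a reflection we may assume that it is the lower end. For $V\in\HH_0$, the field $u$ solves \eqref{goursat} with $t=0$ and $g_\alpha=\gamma_{\alpha\alpha}(V)$. Hence $\|u\|_0\lesssim\|\gamma(V)\|_0$. Let
\begin{equation*}
m_t=b_{12}/b_{12}^t,\qquad D_tV=(m_t\theta-w\nabla m_t,\ u,\ m_tw).
\end{equation*}
This operator preserves $\HH_0$, and
\begin{equation*}
\gamma^t(D_tV)=\gamma(V)+O(u),\qquad\tau^t(D_tV)=m_t\tau(V)+O(u).
\end{equation*}
So $D_t$ is a transport.

Suppose that both ends are free. Given $(u,w)\in\MM$, let $g=(\gamma-\gamma^t)(u,w)$. The entries $g_{11}$ and $g_{22}$ involve only undifferentiated values of $u$, so they belong to $H^3$. The entry $g_{12}$ belongs to $H^2$. Let $\tilde u\in H^3$ solve \eqref{goursat} with the data $(g_{11},g_{22})$, and put
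\begin{equation*}
\tilde w=\bigl(e_{12}(\tilde u)-(\Gamma^t\tilde u)_{12}-g_{12}\bigr)/b^t_{12}\in H^2.
\end{equation*}
Then $\gamma^t(\tilde u,\tilde w)=g$. Thus $T_t(u,w)=(u+\tilde u,w+\tilde w)$ satisfies $\gamma^tT_t=\gamma$, and Lemma~\ref{free} applies. This proves Lemma~\ref{cover} for class (H).

\subsection{Parabolic shells}
We again use columns and rows, but they are no longer symmetric. The Codazzi equation $b_{22|1}=b_{12|2}$ reduces to $\Gamma^1_{22}b_{11}=0$. Hence $\Gamma_{22}^1=0$, and for the same reason $\Gamma^{t,1}_{22}=0$. Thus
\begin{equation}\label{parabolic}
\begin{gathered}
\gamma_{22}=\partial_2u_2-\Gamma^2_{22}u_2,\qquad
2\gamma_{12}=\partial_2u_1+\partial_1u_2-2\Gamma^\lambda_{12}u_\lambda,\\
\gamma_{11}=\partial_1u_1-\Gamma^\lambda_{11}u_\lambda-b_{11}w,
\end{gathered}
\end{equation}
and $\gamma^t$ has the same form.

Suppose first that $\omega$ is a column with both ends free. Let
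\[m_t=\exp\int_{y_2}^{x_2}(\Gamma^{t,2}_{22}-\Gamma^2_{22}),\qquad g=m_t\gamma(u,w)-\gamma^t(m_tu,m_tw)\]
for $(u,w)\in\MM$. Then $g_{22}=0$, $g_{12}\in H^3$, and $g_{11}\in H^2$. Put $\tilde u_2=0$, and solve
\begin{equation*}
\partial_2\tilde u_1-2\Gamma^{t,1}_{12}\tilde u_1=2g_{12},\qquad\tilde u_1=0\ \text{ on }x_2=y_2.
\end{equation*}
This gives $\tilde u_1\in H^3$. Put $\tilde w=(\partial_1\tilde u_1-\Gamma^{t,1}_{11}\tilde u_1-g_{11})/b^t_{11}\in H^2$. Then $\gamma^t(\tilde u,\tilde w)=g$. So $T_t(u,w)=(m_tu+\tilde u,m_tw+\tilde w)$ satisfies $\gamma^tT_t=m_t\gamma$, and Lemma~\ref{free} applies.

Now let $\omega$ be any other column, or any row, and take $\HH=\HH_0$. For $V\in\HH_0$, the component $u_2$ vanishes on the lower or the upper side of $\omega$. So \eqref{parabolic} gives
\begin{equation}\label{u2}
\|u_2\|_0\lesssim\|\gamma(V)\|_0.
\end{equation}
There is no such bound for $u_1$. We shall move $u_1$ into the transverse displacement, and for this we need a matching rotation. Let $\Sigma$ be the union of the sides of $\omega$ on which the fields in $\HH_0$ vanish. We claim that there is a field $\vartheta\in H^1(\omega)^2$, linear in $V$ and zero on $\Sigma$, such that
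\begin{equation}\label{lift}
\|\nabla u_1-\vartheta\|_0+\eps\|\vartheta\|_1\lesssim\tn V.
\end{equation}

Divide each side of $\omega$ into $\lceil1/\eps\rceil$ equal parts. Let $\phi_j$ be the bilinear nodal functions on the resulting grid, with supports $\omega_j$. Let $\vartheta_j=0$ at the nodes on $\Sigma$, and let $\vartheta_j$ be the mean of $\nabla u_1$ over $\omega_j$ at the other nodes. Write $e(u)=\gamma(V)+g$, where $g=\Gamma u+bw\in H^1$ vanishes on $\Sigma$. Then
\begin{equation*}
\|\nabla u_1-\vartheta_j\|_{0,\omega_j}\lesssim\|\gamma(V)\|_{0,\omega_j}+\eps\|\nabla g\|_{0,\omega_j}.
\end{equation*}
At a node on $\Sigma$, this follows from Korn's first inequality for $u$ and the Friedrichs inequality for $g$. At any other node, let $\bar g$ be the mean of $g$ over $\omega_j$. The bound then follows from Korn's second inequality for $u-\bar gx$ and the Poincar\'e inequality for $g$. Now put $\vartheta=\sum_j\vartheta_j\phi_j$. We have
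\[\vartheta-\nabla u_1=\sum_j(\vartheta_j-\nabla u_1)\phi_j,\qquad\nabla\vartheta=\sum_j(\vartheta_j-\nabla u_1)\otimes\nabla\phi_j,\]
and \eqref{lift} follows by summation.

We define
\begin{gather*}
m_t=\exp\Bigl(2\int_{y_2}^{x_2}(\Gamma^{t,1}_{12}-\Gamma^1_{12})\Bigr),\qquad n_t=m_tb_{11}/b_{11}^t,\\
k_t=\bigl(\partial_1m_t+m_t(\Gamma^1_{11}-\Gamma^{t,1}_{11})\bigr)/b^t_{11},
\end{gather*}
and $D_tV=(\theta',u',w')$, where
\begin{gather*}
u'=m_tu,\qquad w'=n_tw+k_tu_1,\\
\theta'=n_t(\theta+\hat bu)-w\nabla n_t-u_1\nabla k_t-k_t\vartheta-\hat b^tu'.
\end{gather*}
This operator preserves $\HH_0$, and $D_0=I$. Substitution in \eqref{parabolic} and in the formula for the shear strain gives
\begin{equation*}
\gamma^t(D_tV)=m_t\gamma(V)+O(u_2),\qquad\tau^t(D_tV)=n_t\tau(V)+k_t(\nabla u_1-\vartheta).
\end{equation*}
By \eqref{u2} and \eqref{lift}, $D_t$ is a transport. The proof of Lemma~\ref{cover} is complete.

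\section{Analysis of shells of revolution}\label{REV}
For class (R), regularity in $x_2$ comes from the symmetry. In the direction $x_1$ we obtain \eqref{transport} only up to a lower order term, and we control that term by a recursion. Let $\omega=(y_1,z_1)\times\R/2\pi\mathbb Z$ be the ring between two consecutive grid circles. We use the notation of Section~\ref{DEF}, with $\zeta=(x_1-y_1)(z_1-x_1)$, $\Sigma_0=\partial\omega$, and $\HH_0=H_0^1(\omega)^5$.

\begin{lem}\label{revolution}
For a shell of class \textup{(R)} and all $k\ge0$,
\begin{equation*}
\|\zeta^k\partial_1^kU\|_{1,\omega}+\|\partial_2^kU\|_{1,\omega}\le C^{k+1}k!\,\eps^{-4}.
\end{equation*}
\end{lem}
\begin{proof}
The form $A$ is invariant under translations of $x_2$. Hence the Fourier mode $U^{(n)}=\widehat U_n(x_1)e^{inx_2}$ solves \eqref{model} with the $n$th mode of the load. By analyticity of the load,
\[\|U^{(n)}\|_{1,\Omega}\lesssim\eps^{-2}e^{-c|n|}.\]
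Summation over $n$ gives the bound for $\partial_2^kU$.

Fix $n$, and put $\nu=1+|n|$. For fields $V\in\HH_0$ of mode $\pm n$, let
\[\tn V_\nu=\tn V+\nu\|u\|_0.\]
We have $b_{12}=0$. Up to nonvanishing analytic factors, $b_{22}=Z'$ and $b_{11}=R'Z''-R''Z'$. Unless $b\equiv0$, the zeros of $b_{22}$ in $[y_1,z_1]$ are at the endpoints. There the order of vanishing of $b_{11}$ is at least that of $b_{22}$ minus one. Therefore $|\zeta b_{11}|\lesssim|b_{22}|$. Now
\begin{gather*}
b_{22}w=-\gamma_{22}+O(\nu u),\qquad\partial_1u_1=\gamma_{11}+b_{11}w+O(u),\\
\partial_1u_2=2\gamma_{12}+O(\nu u).
\end{gather*}
It follows that
\begin{equation}\label{zetau}
\|\zeta\partial_1u\|_0\lesssim\tn V_\nu.
\end{equation}

Each $b_{\alpha\alpha}$ either vanishes identically or has no zero in $(y_1,z_1)$. Also, $\psi_t$ fixes the endpoints. Hence $b^t_{\alpha\alpha}=\beta_\alpha b_{\alpha\alpha}$, where $\beta_\alpha$ is analytic in $(x_1,t)$ up to the endpoints, and $\beta_\alpha=1$ at $t=0$. Let
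\begin{equation*}
m_t=(1+t\zeta')/\beta_1,\qquad D_tV=\bigl(m_t\theta-w\nabla m_t,\ (\nabla\psi_t)^Tu,\ m_tw\bigr).
\end{equation*}
Up to terms $O(\nu u)$, the strains $\gamma^t_{11}$, $\gamma^t_{12}$, $\gamma^t_{22}$, $\tau^t$ of $D_tV$ are equal to
\begin{equation*}
(1+t\zeta')\gamma_{11}(V),\qquad\gamma_{12}(V),\qquad\beta_2m_t\gamma_{22}(V),\qquad m_t\tau(V).
\end{equation*}
The operator $L_t=J_t^{-1}D_t$ is multiplication by an invertible matrix function of $(x_1,t)$, and it leaves $u$ unchanged. By \eqref{Atbound}, the form $E_t(V,V')=A_t(L_tV,L_tV')$ is bounded by $C\tn V_\nu\tn{V'}_\nu$ for $|t|<t_0$.

We apply \eqref{Xt} to $U^{(n)}$. For real $t$, the field $Y_t=L_t^{-1}(U^{(n)}\circ\psi_t-U^{(n)})$ satisfies
\begin{equation}\label{mode-eq}
E_t(Y_t,V)=\ell_t(L_tV)\quad\forall\ V\in\HH_0.
\end{equation}
For complex $|t|<t_0$, the right side is bounded by $C\eta_0\tn V_\nu$, where $\eta_0=\eps^{-3}e^{-c|n|}$. The function $\widehat U_n$ solves a regular system of ordinary differential equations, so it is smooth on $[y_1,z_1]$. Thus $Y_t$ is a smooth function of real $t$ with values in $\HH_0$, and it vanishes at $t=0$. For $k\ge1$, let $Y^k$ be its $k$th Taylor coefficient, and let $\eta_k=\tn{Y^k}_\nu$. If $v$ is the tangential displacement of $U^{(n)}$, then that of $Y^k$ is $v^k=\zeta^k\partial_1^kv/k!$.

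We take the coefficient of $t^k$ in \eqref{mode-eq}, test with $\overline{Y^k}$, and use \eqref{korn} and Cauchy's estimates for $E_t$ and $\ell_t$. The result is
\begin{equation*}
\eta_k\lesssim\sum_{j=1}^kC^j\eta_{k-j}+\nu\|v^k\|_0.
\end{equation*}
For $k\ge2$, the identity $kv^k=\zeta\partial_1v^{k-1}-(k-1)\zeta'v^{k-1}$ and \eqref{zetau} give
\[\nu\|v^k\|_0\lesssim(1+\nu/k)\eta_{k-1}.\]
This also holds for $k=1$, because $\|v\|_1\lesssim\eta_0$. With a larger $C$, we therefore have $\eta_k\le(1+\nu/k)\sum_{j=1}^kC^j\eta_{k-j}$. Since $(1+\nu/k)\binom{\nu+k-1}{k-1}=\binom{\nu+k}k$, induction yields
\begin{equation*}
\eta_k\le(2C)^k\binom{\nu+k}k\eta_0.
\end{equation*}
Taking Taylor coefficients in $U^{(n)}\circ\psi_t=U^{(n)}+L_tY_t$, and using $\|Y^k\|_1\le\eps^{-1}\eta_k$, we get
\begin{equation*}
\|\zeta^k\partial_1^kU^{(n)}\|_1\le C^{k+1}k!\,\eps^{-4}\binom{\nu+k}ke^{-c|n|}.
\end{equation*}
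We sum over $n$, using $\sum_{\nu\ge0}\binom{\nu+k}ke^{-c\nu}=(1-e^{-c})^{-k-1}$. This completes the proof.
\end{proof}

\section{Analysis of the finite element model}\label{ERR}

\subsection{Regularity of the shell model solution}
The preceding estimates degenerate at the patch sides. There we use an estimate of Meyers' type, which is valid for every geometry.

\begin{lem}\label{meyers}
There is a $q>2$, independent of $\eps$, such that $\|U\|_{W^{1,q}(\Omega)}\lesssim\eps^{-4}$.
\end{lem}
\begin{proof}
To a field $V=(\theta,u,w)$ we associate $W=(\eps\theta,u,w)$. Then
\[(\eps\rho,\gamma,\tau)(V)=M_1\nabla W+M_0V,\]
where the coefficients $M_0$ and $M_1$ are bounded uniformly in $\eps$. Let $\mathring A(W,W')$ be the part of $A$ that contains only $M_1\nabla W$ and $M_1\nabla W'$. The plane Korn inequality, applied first to $u$ and then to $\eps\theta$, gives
\begin{equation}\label{garding}
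\|W\|_1^2\lesssim\mathring A(W,W)+\|W\|_0^2\quad\forall\ W\in H^1(\Omega)^5.
\end{equation}
Now let $W$ correspond to $U$, and move all other terms in \eqref{model} to the right side. By the embeddings $H^1\subset L^4$ and $W^{1,4/3}\subset L^2$ and the trace theorem, the right side is bounded by $C\eps^{-1}(1+\|U\|_1)\|W'\|_{W^{1,4/3}}$. Hence
\begin{equation*}
\mathring A(W,W')=\int_\Omega(g_0\cdot W'+g_1\cdot\nabla W')\quad\forall\ W'\in H,
\end{equation*}
where $g=(g_0,g_1)$ satisfies $\|g\|_{L^4}\lesssim\eps^{-3}$.

Let $\Omega_r$ be the intersection of $\Omega$ with a disc of small radius $r$, and let $\phi$ be a cutoff function between this disc and its double. Define a constant vector $\bar W$ as follows. Its $i$th component is zero if the double disc meets the part of $\partial\Omega$ where $W_i$ must vanish, and is the mean of $W_i$ over $\Omega_{2r}$ otherwise. We test with $\phi^2(W-\bar W)$ and apply \eqref{garding} to $\phi(W-\bar W)$. The Sobolev--Poincar\'e inequality then gives
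\begin{align*}
\int_{\Omega_r}|\nabla W|^2&\lesssim r^{-2}\int_{\Omega_{2r}}|W-\bar W|^2+\int_{\Omega_{2r}}|g|^2\\
&\lesssim r^{-2}\Bigl(\int_{\Omega_{Cr}}|\nabla W|\Bigr)^2+\int_{\Omega_{2r}}|g|^2.
\end{align*}
With $|\nabla W|$ and $g$ extended by zero, this is a reverse H\"older inequality with a constant independent of $\eps$. Gehring's lemma \cite[Chapter V]{Giaquinta} gives a $q\in(2,4)$, also independent of $\eps$, such that $\|\nabla W\|_{L^q}\lesssim\|\nabla W\|_0+\|g\|_{L^q}\lesssim\eps^{-3}$. Passing from $W$ to $U$ costs a factor $\eps^{-1}$.
\end{proof}

\begin{thm}\label{regularity}
Let the shell belong to one of the classes \textup{(E)}, \textup{(H)}, \textup{(P)}, \textup{(R)}. There are constants $C$ and $q>2$, independent of $\eps$, with the following property. For every patch $K$, each component $g$ of $U\circ F_K$ satisfies
\begin{equation}\label{reg}
\|g\|_{W^{1,q}(Q)}\le M,\qquad|\partial_\alpha^kg(x)|\le MC^kk!\,d(x_\alpha)^{-k-1/2}
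\end{equation}
for all $x\in Q$, $k\ge0$, and $\alpha=1,2$, where $M=C\eps^{-4}$.
\end{thm}
\begin{proof}
The first bound is Lemma~\ref{meyers}. The components of $U$ in the coordinates of $K$ differ from those of $U\circ F_K$ by an analytic invertible matrix. By the Leibniz rule, it suffices to prove the second bound for the former.

Take $\alpha=1$, and for $x\in Q$ choose a window as in Lemma~\ref{cover}. Since $\zeta$ is Lipschitz and vanishes on $\Sigma_0$, there is a horizontal segment $I\subset\omega\cap Q$ through $x$, of length $|I|\simeq d(x_1)$, on which $\zeta\gtrsim d(x_1)$. The trace theorem holds uniformly for the horizontal lines of the rectangle $\omega\cap Q$. So Lemma~\ref{deform} gives
\begin{equation*}
\|\partial_1^kg\|_{L^2(I)}\le C^{k+1}k!\,\eps^{-4}d(x_1)^{-k}.
\end{equation*}
We apply this with $k$ and $k+1$ in the inequality
\[|\phi(x)|\le|I|^{-1/2}\|\phi\|_{L^2(I)}+|I|^{1/2}\|\partial_1\phi\|_{L^2(I)},\qquad\phi=\partial_1^kg.\]
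This proves the bound. The case $\alpha=2$ is the same. For class (R), we use Lemma~\ref{revolution} in place of Lemmas~\ref{deform} and~\ref{cover}.
\end{proof}

\subsection{The error estimate}
Theorem~\ref{regularity} bounds no mixed derivatives. The following interpolation argument does not need them.

\begin{lem}\label{approx}
There is a $U^I\in H_p$ such that $\|U-U^I\|_1\lesssim\eps^{-4}e^{-cp}$.
\end{lem}
\begin{proof}
Let $g$ satisfy \eqref{reg}, and let $s=1/2-1/q$. Then $g$ is H\"older continuous on $\overline Q$ with exponent $2s$ and norm $O(M)$. By continuity, the bounds for $\partial_\alpha^kg$ also hold on the two sides of $Q$ parallel to the $x_\alpha$ axis. On a segment through $x$ of length $d/2$, where $d=d(x_\alpha)$, we apply the Landau--Kolmogorov inequality to $g-g(x)$. For any fixed $k\ge2$, it gives
\[d\,|\partial_\alpha g(x)|\le C_kM\bigl(d^{2s}+d^{2s(1-1/k)-1/(2k)}\bigr).\]
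Fixing $k$ large enough, we obtain
\begin{equation}\label{grad}
|\partial_\alpha g(x)|\lesssim Md(x_\alpha)^{s-1}.
\end{equation}

Let $1\le l\le p$, $h=2^{-l}$, and $E=(0,h)\cup(1-h,1)$. We define two operators on $C[0,1]$. The operator $\Lambda$ replaces a function by its linear interpolant on each interval of $E$, and leaves it unchanged elsewhere. The operator $I$ agrees with $\Lambda$ on $E$. On the other intervals of $\mathcal G_l$, it interpolates with degree $p$ at the Chebyshev--Lobatto points. Thus $I$ maps into $S_p$. In the maximum norm, $\|\Lambda\|=1$ and $\|I\|\lesssim p$. A subscript will indicate the variable in which an operator acts.

Each interval of $\mathcal G_l$ outside $E$ is no longer than its distance from $\{0,1\}$. By \eqref{reg}, $g$ extends analytically in $x_\alpha$ to a Bernstein ellipse of fixed shape about such an interval, with the bound $CMh^{-1/2}$. The classical estimate for Chebyshev interpolation gives a $c_0>0$ such that
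\begin{equation*}
|(I_\alpha-\Lambda_\alpha)g|+|\partial_\alpha(I_\alpha-\Lambda_\alpha)g|\lesssim Mh^{-3/2}e^{-c_0p}.
\end{equation*}
We write
\begin{equation*}
I_1I_2g-\Lambda_1\Lambda_2g=I_1(I_2-\Lambda_2)g+\Lambda_2(I_1-\Lambda_1)g.
\end{equation*}
The $x_1$ derivative of the first term is bounded by Markov's inequality. In the second term, $\partial_1$ commutes with $\Lambda_2$. Exchanging the indices to treat $\partial_2$, we get
\begin{equation}\label{inner}
\|I_1I_2g-\Lambda_1\Lambda_2g\|_{1,Q}\lesssim Mp^3h^{-5/2}e^{-c_0p}.
\end{equation}

The function $g-\Lambda_1\Lambda_2g$ is $O(Mh^{2s})$, and it vanishes outside the frame $Q\setminus[h,1-h]^2$. By H\"older's inequality, the $L^2$ norm of $\nabla g$ over the frame is $O(Mh^s)$. The same is true of $\partial_1\Lambda_1\Lambda_2g$, as we see in three cases.
\begin{itemize}
\item If $x_1\notin E$ and $x_2\in E$, it is $O(Md(x_1)^{s-1})$ by \eqref{grad}. Its square integral over this region is $O(M^2h\cdot h^{2s-1})$.
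\item If $x_1\in E$ and $x_2\notin E$, it is a mean of $\partial_1g$ across the frame.
\item If $x_1,x_2\in E$, it is $O(Mh^{2s-1})$ by H\"older continuity, on a set of area $4h^2$.
\end{itemize}
The derivative $\partial_2$ is treated in the same way. Together with \eqref{inner}, this gives
\begin{equation*}
\|g-I_1I_2g\|_{1,Q}\lesssim M\bigl(h^s+p^3h^{-5/2}e^{-c_0p}\bigr).
\end{equation*}
We choose $l=\lceil c_1p\rceil$, where $0<c_1\le1$ and $2^{5c_1/2}<e^{c_0}$. The right side is then $O(Me^{-cp})$.

We define $U^I$ by applying $I_1I_2$ to every component on every patch. The trace of $I_1I_2g$ on a side depends only on the trace of $g$, and the nodes are symmetric under reversal of the side. Hence $U^I$ is continuous and satisfies the essential boundary conditions.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let the shell and the load be as in Section~\ref{classes}, with the shell in one of the classes \textup{(E)}, \textup{(H)}, \textup{(P)}, \textup{(R)}. There are positive constants $C$ and $c$ such that, for all $0<\eps\le1$ and $p\ge1$, the solution of the finite element model \eqref{fem} satisfies
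\begin{equation*}
\frac{\|U-U_p\|_\eps}{\|U\|_\eps}\le C\eps^{-1}e^{-cp},\qquad
\frac{\|U-U_p\|_1}{\|U\|_1}\le C\eps^{-2}e^{-cp}.
\end{equation*}
In particular, the relative errors are at most $\delta\in(0,1/2)$ for a space $H_p$ of dimension $O(\log^4(1/(\eps\delta)))$. This holds whether the shell is bending dominated, membrane/shear dominated, or intermediate.
\end{thm}
\begin{proof}
By the best approximation property, Lemma~\ref{approx}, and \eqref{apriori},
\begin{equation*}
\|U-U_p\|_\eps\le\|U-U^I\|_\eps\lesssim\|U-U^I\|_1\lesssim\eps^{-4}e^{-cp}\|U\|_\eps.
\end{equation*}
The relative energy error is also at most $1$, so it is bounded by its own fourth root. This proves the first estimate, with $c$ replaced by $c/4$. The second follows from $\eps\|V\|_1\lesssim\|V\|_\eps\lesssim\|V\|_1$. Finally, $\dim H_p\lesssim p^4$.
\end{proof}

\begin{remark}
The energy estimate remains valid if $H$ contains rigid motions and $f$ vanishes on them, as for a totally free shell. We take $U$ orthogonal to the rigid motions in $H^1$, and let $U_p$ be any solution of \eqref{fem}. Then \eqref{apriori} and the bounds for the Fourier modes still hold, and the proof is unchanged.
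\end{remark}

\section{The cost of the finite element procedure}\label{COST}
Theorem~\ref{main} leads to a simple procedure. We divide the shell into patches as in Section~\ref{classes}, take $p$ proportional to $\log(1/(\eps\delta))$, and solve \eqref{fem} once. The same space serves for all larger thicknesses. Once the stiffness matrix is assembled, even a dense Cholesky factorization takes a number of arithmetic operations that is polylogarithmic in $1/(\eps\delta)$. We finish by showing that the logarithmic degree cannot be lowered, and that the grading of the mesh is essential.

\begin{thm}\label{lower}
Consider a shell of class \textup{(H)} with $\Omega=Q$. Let it be clamped on $x_1=0$ and $x_2=0$, free on the other sides, and loaded by a unit pressure, so that $\langle f,V\rangle=\int_Qw\sqrt a$. This shell is intermediate. Let $X\subset H$ be a finite dimensional space whose fields satisfy $\|u\|_1\le K_X\|u\|_0$, with $K_X\ge1$. Then
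\begin{equation*}
\inf_{V\in X}\frac{\|U-V\|_\eps^2}{\|U\|_\eps^2}\ge1-CK_X^2\eps^{1/3}.
\end{equation*}
Consequently, for small $\eps$, a relative error of $1/2$ in \eqref{fem} requires $p\gtrsim\log(1/\eps)$. On quasi-uniform meshes, with any uniform degree, it requires at least $c\eps^{-1/6}$ unknowns.
\end{thm}
\begin{proof}
By \eqref{goursat}, $\|u\|_0\lesssim\|\gamma(V)\|_0$ on $H$. The formula for $\gamma_{12}$ gives $\|w\|_0\lesssim\|\gamma(V)\|_0+\|u\|_1$. It follows that $\ker B=0$, and that $|\langle f,V\rangle|\lesssim K_X\|V\|_\eps$ on $X$. Hence the Galerkin solution $U_X$ satisfies $\|U_X\|_\eps\lesssim K_X$.

Next we bound $\|U\|_\eps$ from below. Let $\chi$ be smooth, with $\chi(0)=1$ and $\chi=0$ on $[1/2,\infty)$. Let $\phi\in C_0^\infty(0,1)$ be nonnegative and nonzero. With $r=\eps^{1/3}$, put
\begin{equation*}
u_1=0,\qquad u_2=\chi\bigl((1-x_1)/r\bigr)\phi(x_2),
\end{equation*}
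and define $w$ and $\theta$ by $\gamma_{12}(V)=0$ and $\tau(V)=0$. Then $V\in H$ is supported in a strip of width $r$. In this strip $\gamma(V)=O(1)$ and $|V|+|\nabla V|=O(r^{-3})$. Hence $\|V\|_\eps\lesssim r^{1/2}$. Since $w=\partial_1u_2/(2b_{12})+O(1)$ in the strip, integration by parts gives
\begin{equation*}
\langle f,V\rangle=\int_0^1\frac{\sqrt a}{2b_{12}}(1,x_2)\,\phi(x_2)\,dx_2+O(r).
\end{equation*}
The integral is nonzero. Together with \eqref{apriori}, this shows that $\|U\|_\eps\gtrsim\eps^{-1/6}$. In particular, the shell is intermediate. The asserted inequality follows from $\|U-U_X\|_\eps^2=\|U\|_\eps^2-\|U_X\|_\eps^2$.

For $X=H_p$, the inverse inequality gives $K_X\lesssim p^22^p$. For degree $k$ on a quasi-uniform mesh of size $h$, it gives $K_X\lesssim k^2/h\lesssim\dim X$. This proves the last two statements.
\end{proof}

The restriction on the edges in class (H) enters at one point. The map $\psi_t$ must preserve both families of asymptotic lines while sliding along the boundary. At a transversal edge, a singularity is reflected from one family into the other \cite{SMB}, so the mesh would have to follow the reflected lines. Whether the cost remains polylogarithmic for such shells, and for general shells of mixed type, is left open here.

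\begin{thebibliography}{99}
\bibitem{AC} J. Aguilar and J. M. Combes, A class of analytic perturbations for one-body Schr\"odinger Hamiltonians, Comm. Math. Phys. 22 (1971), 269--279.
\bibitem{Angenent} S. B. Angenent, Nonlinear analytic semiflows, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.
\bibitem{AB} D. N. Arnold and F. Brezzi, Locking-free finite element methods for shells, Math. Comp. 66 (1997), 1--14.
\bibitem{BMS} L. Banjai, J. M. Melenk, and C. Schwab, $hp$-FEM for reaction-diffusion equations II. Robust exponential convergence for multiple length scales in corner domains, arXiv:2004.10517.
\bibitem{BCM} M. Bernadou, P. G. Ciarlet, and B. Miara, Existence theorems for two-dimensional linear shell theories, J. Elasticity 34 (1994), 111--138.
\bibitem{BS} J. H. Bramble and T. Sun, A locking-free finite element method for Naghdi shells, J. Comput. Appl. Math. 89 (1998), 119--133.
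\bibitem{CB} D. Chapelle and K. J. Bathe, The Finite Element Analysis of Shells: Fundamentals, 2nd ed., Springer, 2011.
\bibitem{CS} D. Chapelle and R. Stenberg, Stabilized finite element formulations for shells in a bending dominated state, SIAM J. Numer. Anal. 36 (1998), 32--73.
\bibitem{Ciarlet} P. G. Ciarlet, Mathematical Elasticity, Volume III: Theory of Shells, North-Holland, 2000.
\bibitem{CM} M. Costabel and A. McIntosh, On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains, Math. Z. 265 (2010), 297--320.
\bibitem{EPS} J. Escher, J. Pr\"uss, and G. Simonett, A new approach to the regularity of solutions for parabolic equations, in Evolution Equations, Dekker, 2003, 167--190.
\bibitem{GMS} K. Gerdes, A. M. Matache, and C. Schwab, Analysis of membrane locking in $hp$ FEM for a cylindrical shell, Z. Angew. Math. Mech. 78 (1998), 663--686.
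\bibitem{Giaquinta} M. Giaquinta, Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems, Princeton University Press, 1983.
\bibitem{HLP} H. Hakula, Y. Leino, and J. Pitk\"aranta, Scale resolution, locking, and high-order finite element modelling of shells, Comput. Methods Appl. Mech. Engrg. 133 (1996), 157--182.
\bibitem{Melenk} J. M. Melenk, $hp$-Finite Element Methods for Singular Perturbations, Lecture Notes in Math. 1796, Springer, 2002.
\bibitem{MS} J. M. Melenk and S. Sauter, Convergence analysis for finite element discretizations of the Helmholtz equation with Dirichlet-to-Neumann boundary conditions, Math. Comp. 79 (2010), 1871--1914.
\bibitem{NS} M. Neunteufel and J. Sch\"oberl, Avoiding membrane locking with Regge interpolation, arXiv:1907.06232.
\bibitem{Pit} J. Pitk\"aranta, The problem of membrane locking in finite element analysis of cylindrical shells, Numer. Math. 61 (1992), 523--542.
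\bibitem{PMS} J. Pitk\"aranta, A. M. Matache, and C. Schwab, Fourier mode analysis of layers in shallow shell deformations, Comput. Methods Appl. Mech. Engrg. 190 (2001), 2943--2975.
\bibitem{SMB} E. Sanchez-Palencia, O. Millet, and F. B\'echet, Singular Problems in Shell Theory: Computing and Asymptotics, Springer, 2010.
\bibitem{Suri} M. Suri, A reduced constraint $hp$ finite element method for shell problems, Math. Comp. 66 (1997), 15--29.
\bibitem{Zhang} S. Zhang, A linear finite element procedure for the Naghdi shell model, arXiv:1412.3660.
\end{thebibliography}

\end{document}
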